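# A direct proof of Renault's theorem on abelian twisted groupoid extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renault proved that the C\*-algebra of a twisted groupoid whose twist is abelian over a normal subgroup bundle is the C\*-algebra of a twisted action groupoid. We show directly that the fibrewise Fourier transform is the isomorphism. Its boundedness in both directions comes from one Cauchy–Schwarz inequality. The proof uses no disintegration theorem, no intermediate crossed product and no countability hypothesis.

## 1. Introduction

### The theorem

All spaces and groupoids are locally compact and Hausdorff. Let $G$ be a groupoid with unit space $X$, and let $X\times\mathbb T\to\Sigma\to G$ be a twist, that is, a central extension. Let $S\subset G$ be a closed normal subgroup bundle. Assume that $S$ and $H=G/S$ have Haar systems $\beta$ and $\alpha$, and give $G$ the Haar system they induce. Quotient maps are continuous and open, and $\dot\sigma$ denotes the image of $\sigma\in\Sigma$ in $H$.

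**Assume that the group bundle $N=\Sigma|_S$ is abelian.** Let $Y$ be the set of continuous characters $\chi$ of the groups $N_x$, $x\in X$, such that $\chi(z)=z$ for $z\in\mathbb T$. Write $q(\chi)=x$. Lemma 3 identifies $Y$ with the spectrum of $C^*(S,N)$, which gives $Y$ its topology.

The groupoid $\Sigma$ acts on $Y$ by $(\chi\sigma)(n)=\chi(\sigma n\sigma^{-1})$, and the action factors through $H$. The *pushout twist* over $\Gamma=Y\rtimes H$ is

$$\underline\Sigma=\big((Y\rtimes\Sigma)\times\mathbb T\big)/\sim,\qquad(\chi,n\sigma,z)\sim(\chi,\sigma,z\chi(n))\quad(n\in N_{r(\sigma)}).$$

**Theorem.** *The Fourier transform, defined in (7) below, induces an isomorphism of full C\*-algebras*

$$C^*(G,\Sigma)\cong C^*(Y\rtimes H,\underline\Sigma).$$

For second countable $G$, this is the main theorem of Renault [R, Theorem 3.4].

### Previous proofs

The untwisted case is due to Ionescu, Kumjian, Renault, Sims and Williams [I1], building on Green [G] and on Muhly, Renault and Williams [MRW]. In [I2] the twisted case is deduced from the untwisted one. The proofs in [I1] and [R] have two steps.

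1. Form the bundle of the C\*-algebras $C^*(S_x,N_x)$, construct a continuous twisted action on it, and identify the crossed product with $C^*(G,\Sigma)$. The identification uses Renault's disintegration theorem [R87] and a comparison of quasi-invariant measures for $G$ and $H$.
2. Identify this crossed product with $C^*(\Gamma,\underline\Sigma)$.

The simplest version I know does step 2 by comparing $I$-norms [R, Remark 3.1], but it still needs all of step 1. Buss and Meyer [BM, Theorem 6.2] give a general form of step 1 for Fell bundles. Buss, Holkar and Meyer [BHM1, BHM2] replace disintegration by a universal property for representations on Hilbert modules, without countability assumptions. Neshveyev [N] gives a short proof of disintegration for étale groupoids, which does not cover the present setting.

### What is new

The new ingredient is Lemma 1, which is proved by taking the square root of a finite positive matrix. We use it in two ways.

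- With the trivial subgroup bundle, it shows that homomorphisms continuous in the inductive limit topology are bounded by the $I$-norm (Corollary 2). This fact is known as a consequence of the theories in [R87, BHM1, BHM2]. Here it takes a few lines.
- With the given bundle $S$, it shows that $\|f\|\le C_K\|\hat f\|_\infty$ when $f$ is supported over a compact set $K\subset H$ (Lemma 6).

These two facts produce the isomorphism and its inverse. No quasi-invariant measures, measurable fields, C\*-bundles, Hilbert modules, multiplier algebras or approximate units are needed. As a by-product, second countability is unnecessary.

We assume only the following textbook material:

- the Tietze and Stone–Weierstrass theorems, uniqueness of Haar measure, and Fubini's theorem for compactly supported continuous functions;
- elementary C\*-algebra theory and Gelfand theory, including the spectral radius formula;
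- for a locally compact abelian group $A$, every character of $L^1(A)$ is integration against a unique continuous character of $A$ [F, Chapter 4];
- the quotient of a groupoid by a closed normal subgroup bundle with open projection is again a locally compact Hausdorff groupoid, and the quotient map is open. This is needed only to form the objects in the statement.

Several ideas are borrowed. Formula (7) comes from composing the maps in [I1, R]. Lemma 1 is in the spirit of the Pimsner–Popa inequality [PP], applied to Rieffel's generalized conditional expectation $f\mapsto f|_N$ [Ri]. For trivial $S$, identity (5) is essentially the isometry computation behind the disintegration in [BHM1]. The factorization in Corollary 2 and the repeated squaring in Lemma 6 are classical devices.

## 2. Conventions

In fibre products $\times_X$, the groupoids $\Sigma$, $N$ and $H$ map to $X$ by the range map $r$. A sequence of functions converges *inductively* if it converges uniformly with supports in one compact set. A map into a Banach space is *inductively continuous* if it turns inductive convergence into norm convergence. Tietze and Stone–Weierstrass give:

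**(SW)** If $W\subset Z_1\times Z_2$ is closed, every element of $C_c(W)$ is an inductive limit of finite sums of functions $(u_1\otimes u_2)|_W$ with $u_i\in C_c(Z_i)$.

The measures in a Haar system are uniformly bounded on each compact set. So by (SW), integrating out one variable of a compactly supported continuous function leaves a continuous function of the others.

We lift the Haar systems of $S$ and $G$ to $N$ and $\Sigma$, using the Haar probability measure of $\mathbb T$. Denote the lifts by $\beta$ and $\lambda$. By definition of the induced system,

$$\int k\,d\lambda^x=\iint k(\tau n)\,d\beta^{s(\tau)}(n)\,d\alpha^x(\dot\tau).\tag{1}$$

The \*-algebra $\mathcal A=C_c(G,\Sigma)$ consists of the $f\in C_c(\Sigma)$ with $f(z\sigma)=\bar zf(\sigma)$ for $z\in\mathbb T$. Its operations and $I$-norm are

$$(f*g)(\sigma)=\int f(\tau)g(\tau^{-1}\sigma)\,d\lambda^{r(\sigma)}(\tau),\qquad f^*(\sigma)=\overline{f(\sigma^{-1})},$$

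$$\|f\|_I=\sup_x\max\Big(\int|f|\,d\lambda^x,\ \int|f^*|\,d\lambda^x\Big).$$

The full norm $\|f\|$ is the supremum of $\|\rho(f)\|$ over the $I$-norm contractive \*-representations $\rho$, and $C^*(G,\Sigma)$ is the completion. The same definitions apply to every twisted groupoid with a Haar system. In particular they give the commutative algebra $\mathcal B=C_c(S,N)$.

The average $k^\natural(\sigma)=\int_{\mathbb T}z\,k(z\sigma)\,dz$ projects $C_c(\Sigma)$ onto $\mathcal A$, and $C_c(N)$ onto $\mathcal B$. For $f\in\mathcal A$, $a\in C(X)$, $\phi\in C(H)$ and $b\in\mathcal B$, define elements of $\mathcal A$ by

$$(af)(\sigma)=a(r(\sigma))f(\sigma),\qquad(\phi f)(\sigma)=\phi(\dot\sigma)f(\sigma),$$

$$(b*f)(\sigma)=\int b(n)f(n^{-1}\sigma)\,d\beta^{r(\sigma)}(n).$$

Directly from the definitions,

$$(af)^**g=f^**(\bar ag).\tag{2}$$

## 3. The inequality

**Lemma 1.** *Let $\rho$ be an inductively continuous \*-homomorphism from $\mathcal A$ to a C\*-algebra. Let $\phi\in C_c(H)$ satisfy $\int|\phi|^2d\alpha^x\le1$ for all $x$. For $f,g\in\mathcal A$, put $c=(f^**f)|_N\in\mathcal B$. Then*

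$$\|\rho((\phi f)*g)\|^2\le\|\rho(g^**(c*g))\|.\tag{3}$$

*Proof.* For $v\in C_c(H\times_X\Sigma)$ with $v(h,z\sigma)=\bar zv(h,\sigma)$, define $Pv,Qv\in\mathcal A$ by

$$Pv(\sigma)=\int\phi(h)v(h,\sigma)\,d\alpha^{r(\sigma)}(h),$$

$$Qv(\sigma)=\iint\overline{v(h,\eta^{-1})}\,v(h,\eta^{-1}\sigma)\,d\alpha^{s(\eta)}(h)\,d\lambda^{r(\sigma)}(\eta).$$

We claim that

$$\rho(Pv)^*\rho(Pv)\le\rho(Qv).\tag{4}$$

Both $P$ and $Q$ preserve inductive convergence. By (SW) and averaging over $\mathbb T$, we may therefore assume that $v=\sum_i\phi_i\otimes g_i$ is a finite sum with $\phi_i\in C_c(H)$ and $g_i\in\mathcal A$. Put

$$a_i(x)=\int\phi\,\phi_i\,d\alpha^x,\qquad p_{ij}(x)=\int\overline{\phi_i}\,\phi_j\,d\alpha^x.$$

Then $Pv=\sum_i a_ig_i$ and $Qv=\sum_{i,j}g_i^**(p_{ij}g_j)$. By Cauchy–Schwarz in $L^2(\alpha^x)$, the matrix $(p_{ij}-\bar a_ia_j)$ is positive semidefinite at each $x$. Its positive square root $(e_{ij})$ is continuous in $x$. With $k_l=\sum_je_{lj}g_j\in\mathcal A$, identity (2) gives

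$$Qv-(Pv)^**Pv=\sum_lk_l^**k_l.$$

This proves (4).

Now take

$$v(\dot\tau,\sigma)=\int f(\tau n)\,g(n^{-1}\tau^{-1}\sigma)\,d\beta^{s(\tau)}(n).$$

This is well defined by left invariance of $\beta$, and it is continuous because $\Sigma\to H$ is open. It has compact support, since it vanishes unless $\dot\tau$ lies in the image of $\operatorname{supp}f$ and $\sigma\in\operatorname{supp}f\cdot\operatorname{supp}g$. By (1), $Pv=(\phi f)*g$. It remains to show that

$$Qv=g^**(c*g).\tag{5}$$

Expanding the first factor in $Qv$ and using (1) gives

$$Qv(\sigma)=\iint\overline{f(\tau)}\,g^*(\eta\tau)\,v(\dot\tau,\eta^{-1}\sigma)\,d\lambda^{s(\eta)}(\tau)\,d\lambda^{r(\sigma)}(\eta).$$

Substitute $\xi=\eta\tau$ in the inner integral, exchange the two integrals, and substitute $\eta=\xi\kappa$. Both substitutions use only left invariance of $\lambda$. Since now $\tau=\kappa^{-1}$, we obtain

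$$Qv(\sigma)=\int g^*(\xi)\left[\iint f^*(\kappa)f(\kappa^{-1}n)\,g(n^{-1}\xi^{-1}\sigma)\,d\lambda^{s(\xi)}(\kappa)\,d\beta^{s(\xi)}(n)\right]d\lambda^{r(\sigma)}(\xi).$$

The bracket is $(c*g)(\xi^{-1}\sigma)$. This proves (5), and taking norms in (4) gives (3). ∎

**Corollary 2.** *Let $(G,\Sigma)$ be any twisted groupoid with a Haar system. Every inductively continuous \*-homomorphism $\rho$ from $C_c(G,\Sigma)$ to a C\*-algebra is $I$-norm contractive, and hence extends to $C^*(G,\Sigma)$.*

*Proof.* Apply Lemma 1 with $S=X$, so that $N=X\times\mathbb T$ and $H=G$. Given $k$ with $\|k\|_I\le1$, write $k=\phi f$, where $\phi=|k|^{1/2}$ and $f=k/|k|^{1/2}$, with $f=0$ where $k=0$. Both functions are continuous, and $\phi$ satisfies the hypothesis of Lemma 1.

Here $c*g=ag$, where $a(x)=\int|k^*|\,d\lambda^x\in[0,1]$. Applying (2) to $\sqrt a$ and $\sqrt{1-a}$ shows that $0\le\rho(g^**(ag))\le\rho(g^**g)$. Thus (3) gives $\|\rho(k*g)\|\le\|\rho(g)\|$. Taking $g=k^*$ yields $\|\rho(k)\|\le1$. ∎

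## 4. The Fourier transform

This section contains the routine facts, including those needed to make sense of the statement of the theorem.

### The spectrum

For $b\in\mathcal B$ and $\chi\in Y$, put $\hat b(\chi)=\int b\chi\,d\beta^{q(\chi)}$. Note that $\widehat{k^\natural}(\chi)=\int k\chi\,d\beta^{q(\chi)}$ for all $k\in C_c(N)$.

**Lemma 3.** *The maps $b\mapsto\hat b(\chi)$, $\chi\in Y$, are distinct. They are exactly the nonzero $I$-norm continuous homomorphisms $\mathcal B\to\mathbb C$.*

*Proof.* They are $I$-norm contractive \*-homomorphisms. They are nonzero and distinct because the measures $\chi\,d\beta^{q(\chi)}$ are.

Conversely, let $\omega$ be a continuous homomorphism with $\omega(b_0)=1$. Then $a\mapsto\omega(ab_0)$ is a character of $C_0(X)$, so it is evaluation at some $x$. Hence $\omega(ab)=\omega(b*(ab_0))=a(x)\omega(b)$ for all $b$. Take $0\le a\le1$ with $a(x)=1$ and shrink its support to $x$. Continuity of $y\mapsto\int|b|\,d\beta^y$ gives

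$$|\omega(b)|\le\|\omega\|\int|b|\,d\beta^x.$$

By Tietze, $k|_{N_x}\mapsto\omega(k^\natural)$, for $k\in C_c(N)$, therefore defines a nonzero bounded functional on $L^1(N_x)$. It is multiplicative, since $\natural$ is convolution by an idempotent measure on the abelian group $N_x$. So it is integration against a character $\chi$ of $N_x$. Substituting $zn$ for $n$ in $1=\int b_0(n)\chi(n)\,d\beta^x(n)$ shows that $\chi(z)=z$. ∎

Thus $Y$, with the topology of pointwise convergence on $\mathcal B$, is the Gelfand spectrum both of $C^*(S,N)$ and of the $I$-norm completion of $\mathcal B$. It follows that $Y$ is locally compact Hausdorff, that the functions $\hat b$ are dense in $C_0(Y)$, and that convolution powers satisfy

$$\lim_j\|b^j\|_I^{1/j}=\|\hat b\|_\infty.\tag{6}$$

The map $q$ is continuous, because $\widehat{ab}=(a\circ q)\hat b$ for $a\in C_0(X)$.

### The transform

Uniqueness of Haar measure defines a homomorphism $\delta:\Sigma\to(0,\infty)$ by

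$$\int k(\sigma n\sigma^{-1})\,d\beta^{s(\sigma)}(n)=\delta(\sigma)\int k\,d\beta^{r(\sigma)}\qquad(k\in C_c(N)).$$

It is trivial on $N$. It is continuous, being locally a quotient of continuous functions. For $f\in\mathcal A$ and $(\chi,\sigma)\in Y\times_X\Sigma$, define

$$\hat f(\chi,\sigma)=\delta(\sigma)^{1/2}\int f(n\sigma)\chi(n)\,d\beta^{r(\sigma)}(n).\tag{7}$$

The function $F=\hat f$ satisfies

$$F(\chi,n\sigma)=\overline{\chi(n)}\,F(\chi,\sigma),\tag{8}$$

so $|\hat f|$ is a function on $\Gamma=Y\times_XH$. If $f$ is supported in a compact set $C$, the supremum of $|\hat f|$ can be taken over $\sigma\in C$. Hence

$$\|\hat f\|_\infty\le\max_C\delta^{1/2}\cdot\sup_x\beta^x(N\cap CC^{-1})\cdot\|f\|_\infty.\tag{9}$$

**Lemma 4.** *The functions $\hat f$ are continuous, have no common zero, and satisfy $|\hat f|\in C_0(\Gamma)$. The pairing $(\chi,n)\mapsto\chi(n)$ and the action of $H$ on $Y$ are continuous.*

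*Proof.* Let $k$ be a continuous function on $N\times_X\Sigma$ such that $\psi(\sigma)k(n,\sigma)$ has compact support for every $\psi\in C_c(\Sigma)$. Put

$$\tilde k(\chi,\sigma)=\int k(n,\sigma)\chi(n)\,d\beta^{r(\sigma)}(n).$$

By (SW) applied to $\psi k$, the function $\psi\tilde k$ is a uniform limit of sums of functions $\widehat{u_1^\natural}\otimes u_2$. So $\psi\tilde k\in C_0(Y\times_X\Sigma)$ for every $\psi$, and $\tilde k$ is continuous.

For $k(n,\sigma)=\delta(\sigma)^{1/2}f(n\sigma)$ we get $\tilde k=\hat f$. Choosing $\psi=1$ on $\operatorname{supp}f$ shows that $|\hat f|\in C_0(\Gamma)$.

For $k(n,\sigma)=\delta(\sigma)b(\sigma^{-1}n\sigma)$ we get $\tilde k(\chi,\sigma)=\hat b(\chi\sigma)$. So $\Sigma$ acts continuously on $Y$. Since $\Sigma\to H$ is open, so does $H$.

Given $(\chi,\sigma)$, choose $b$ with $\hat b(\chi)\ne0$. By Tietze and averaging, the function $n\sigma\mapsto b(n)$ on the closed set $N_{r(\sigma)}\sigma$ extends to some $f\in\mathcal A$. Then $\hat f(\chi,\sigma)\ne0$. Finally, (8) expresses $\overline{\chi(n)}$ locally as $\hat f(\chi,n)/\hat f(\chi,q(\chi))$, so the pairing is continuous. ∎

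### The target algebra

By Lemma 4, $\Gamma$ is a locally compact groupoid, with Haar system $(\alpha^{q(\chi)})_{\chi\in Y}$. The pushout $\underline\Sigma$ is the quotient of $(Y\rtimes\Sigma)\times\mathbb T$ by the closed normal subgroup bundle $\{(\chi,n,\overline{\chi(n)})\}\cong Y\times_XN$. This bundle has open projection, since $N$ has a Haar system. So $\underline\Sigma$ is a locally compact Hausdorff twist over $\Gamma$.

Setting $z=1$ identifies $\mathcal D_c=C_c(\Gamma,\underline\Sigma)$ with the continuous functions $F$ on $Y\times_X\Sigma$ that satisfy (8) and have $|F|\in C_c(\Gamma)$. The operations become

$$(F*F')(\chi,\sigma)=\int F(\chi,\tau)F'(\chi\tau,\tau^{-1}\sigma)\,d\alpha^{r(\sigma)}(\dot\tau),\qquad F^*(\chi,\sigma)=\overline{F(\chi\sigma,\sigma^{-1})}.$$

Fourier transforms need not have compact support, so we enlarge $\mathcal D_c$. For compact $K\subset H$:

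- let $\mathcal A_K$ consist of the $f\in\mathcal A$ with $f(\sigma)=0$ for $\dot\sigma\notin K$;
- let $\mathcal D_K$ consist of the continuous $F$ satisfying (8), with $|F|\in C_0(\Gamma)$ and $F(\chi,\sigma)=0$ for $\dot\sigma\notin K$.

Each $\mathcal D_K$ is a Banach space in the supremum norm. Multiplication by cutoff functions in $C_c(\Gamma)$ shows that $\mathcal D_c\cap\mathcal D_K$ is dense in it. Put $\mathcal D=\bigcup_K\mathcal D_K$ and $M_K=\sup_x\alpha^x(K\cup K^{-1})$. For $F\in\mathcal D_K$ and $F'\in\mathcal D$,

$$\|F\|_I\le M_K\|F\|_\infty,\qquad\|F*F'\|_\infty\le M_K\|F\|_\infty\|F'\|_\infty.\tag{10}$$

By density, $\mathcal D$ is therefore a \*-algebra with $\mathcal D_K*\mathcal D_L\subset\mathcal D_{KL}$. Likewise, the canonical map on $\mathcal D_c$ extends to a \*-homomorphism

$$\iota:\mathcal D\to C^*(\Gamma,\underline\Sigma)$$

that is bounded on each $\mathcal D_K$.

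**Lemma 5.**

(a) *The map $f\mapsto\hat f$ is a \*-homomorphism $\mathcal A\to\mathcal D$ that sends $\mathcal A_K$ into $\mathcal D_K$.*

(b) *For each compact $K\subset H$ there is a compact $L\subset H$ such that every $F\in\mathcal D_K$ is a uniform limit of functions $\hat f_i$ with $f_i\in\mathcal A_L$.*

*Proof.* (a) Lemma 4 and (7) show that $\mathcal A_K$ maps into $\mathcal D_K$. For $r(\tau)=r(\sigma)=q(\chi)=x$, the definition of $\delta$ gives

$$\hat g(\chi\tau,\tau^{-1}\sigma)=\delta(\tau)^{1/2}\delta(\sigma)^{1/2}\int g(\tau^{-1}n\sigma)\chi(n)\,d\beta^x(n).\tag{11}$$

Together with (1), the definition of $\delta$ also gives

$$\widehat{f*g}(\chi,\sigma)=\delta(\sigma)^{1/2}\iiint\delta(\tau)f(m\tau)\,g(\tau^{-1}m^{-1}n\sigma)\,\chi(n)\,d\beta^x(n)\,d\beta^x(m)\,d\alpha^x(\dot\tau).$$

Replace $n$ by $mn$. By (7) and (11), the result is $(\hat f*\hat g)(\chi,\sigma)$. Next take $\sigma=x$ in (11), conjugate, and replace $n$ by $n^{-1}$. This gives $(\hat g)^*=\widehat{g^*}$.

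(b) Choose $\psi\in C_c(H)$ equal to $1$ on $K$, and let $L=\operatorname{supp}\psi$. Let $E\subset\mathcal D_L$ be the closure of $\{\hat f:f\in\mathcal A_L\}$. For $\phi\in C_c(H)$ and $b\in\mathcal B$, the transform of $\phi(b*f)$ is $(\hat b\otimes\phi)\hat f$. The functions $\hat b\otimes\phi$ span a dense subspace of $C_0(\Gamma)$, so $C_0(\Gamma)E\subset E$.

Let $F\in\mathcal D_c\cap\mathcal D_K$. The functions $\widehat{\psi f}$ have no common zero over $K$. By compactness there are finitely many $f_j\in\mathcal A_L$ with $w=\sum_j|\hat f_j|^2>0$ on $\operatorname{supp}|F|$. By (8), the functions $F\overline{\hat f_j}/w$, extended by zero, belong to $C_c(\Gamma)$. Hence

$$F=\sum_j\big(F\overline{\hat f_j}/w\big)\hat f_j\in E.$$

By density, $\mathcal D_K\subset E$. ∎

## 5. Proof of the theorem

**Lemma 6.** *For each compact $K\subset H$ there is a constant $C_K$ such that $\|f\|\le C_K\|\hat f\|_\infty$ for all $f\in\mathcal A_K$.*

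*Proof.* For $b,b'\in\mathcal B$ and $g,g'\in\mathcal A$ we have

$$b*(b'*g)=(b*b')*g,\qquad(b*g)^**g'=g^**(b^**g'),\qquad\|b*g\|_I\le\|b\|_I\|g\|_I.\tag{12}$$

The first identity is associativity of convolution on $N_x$. For the other two, note that

$$(b*g)^*(\tau)=\int\overline{b(n)}\,g^*(\tau n)\,d\beta^{s(\tau)}(n).$$

Each $\beta^x$ is invariant under translation and inversion. So by (1), both sides of the second identity, evaluated at $\sigma$, equal

$$\iiint\overline{b(n)}\,g^*(\tau mn)\,g'(m^{-1}\tau^{-1}\sigma)\,d\beta^{s(\tau)}(n)\,d\beta^{s(\tau)}(m)\,d\alpha^{r(\sigma)}(\dot\tau).$$

In the same way, (1) gives $\int|(b*g)^*|\,d\lambda^x\le\|b\|_I\|g\|_I$. Left invariance of $\lambda$ gives the same bound for $\int|b*g|\,d\lambda^x$. This proves (12).

Let $f\in\mathcal A_K$ and $c=(f^**f)|_N$, so that $c=c^*$. If $\|g\|\le1$, then (12) gives

$$\|c^j*g\|^2=\|g^**(c^{2j}*g)\|\le\|c^{2j}*g\|.$$

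By iteration, $\|c*g\|^{2^j}\le\|c^{2^j}*g\|\le\|c^{2^j}\|_I\|g\|_I$. Taking roots, and using (6) and homogeneity, we get

$$\|c*g\|\le\|\hat c\|_\infty\|g\|\qquad(g\in\mathcal A).$$

By Lemma 5(a), $\hat c(\chi)=(\hat f^**\hat f)(\chi,q(\chi))$. So (10) gives $\|\hat c\|_\infty\le M_K\|\hat f\|_\infty^2$.

By scaling a cutoff function, choose $\phi$ as in Lemma 1, depending only on $K$, that equals a constant $\varepsilon>0$ on $K$. Then $\phi f=\varepsilon f$. The canonical map $\mathcal A\to C^*(G,\Sigma)$ is $I$-norm contractive, hence inductively continuous. Lemma 1 for this map, with $g=f^*$, yields

$$\varepsilon^2\|f\|^4\le\|f\|\,\|c*f^*\|\le M_K\|\hat f\|_\infty^2\|f\|^2.$$

Take $C_K=M_K^{1/2}/\varepsilon$. ∎

*Proof of the Theorem.* The \*-homomorphism $f\mapsto\iota(\hat f)$ is inductively continuous by (9) and (10). By Corollary 2 it extends to

$$\Phi:C^*(G,\Sigma)\to C^*(\Gamma,\underline\Sigma).$$

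By Lemma 5(b), $\Phi$ has dense range, so it is surjective.

We now construct a left inverse. Given $F\in\mathcal D_K$, use Lemma 5(b) to choose $f_i\in\mathcal A_L$ with $\hat f_i\to F$ uniformly. By Lemma 6, the limit

$$\Psi_0(F)=\lim_i f_i\in C^*(G,\Sigma)$$

exists, is independent of the choices, and satisfies $\|\Psi_0(F)\|\le C_L\|F\|_\infty$. In particular $\Psi_0(\hat f)=f$. By Lemma 5(a) and (10), $\Psi_0$ is a \*-homomorphism on $\mathcal D$.

The bound just obtained makes $\Psi_0|_{\mathcal D_c}$ inductively continuous. Corollary 2, applied to $(\Gamma,\underline\Sigma)$, extends it to

$$\Psi:C^*(\Gamma,\underline\Sigma)\to C^*(G,\Sigma).$$

The maps $\Psi\circ\iota$ and $\Psi_0$ are bounded on each $\mathcal D_K$ and agree on the dense subspace $\mathcal D_c\cap\mathcal D_K$, so they are equal. Hence $\Psi(\Phi(f))=\Psi_0(\hat f)=f$ for all $f\in\mathcal A$. Thus $\Psi\circ\Phi=\mathrm{id}$, and $\Phi$ is an isomorphism. ∎
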